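\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ni}{Ni}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
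\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\coh}{\mathrm{H}}

\begin{document}

\title[The Grunwald problem for $M_{11}$]{The Grunwald problem for the Mathieu group $M_{11}$\\ and for small simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Grunwald problems for the Mathieu group $M_{11}$ at places not dividing its order are solvable over every number field containing a certain field of degree at most $8$. This appears to be the first such result for a sporadic group, over any number field. The same method gives weak approximation off an explicit finite set of places for $\SL_n/\PSL_2(\F_8)$ over every number field, and the tame approximation property over large number fields for all non-abelian simple groups of order less than $3420$. The new cases do not rest on the rationality of a field of invariants. The local extensions are found near the degenerate fibres of a family of covers over a Hurwitz curve of genus zero.
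\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $G$ a finite group. The Grunwald problem refines the inverse Galois problem by prescribing the completions of a $G$-extension of $k$ at a finite set $S$ of places. In the form considered here, the data are continuous homomorphisms $\varphi_v:\Gamma_{k_v}\to G$ for $v\in S$, where $\Gamma$ denotes an absolute Galois group. A \emph{solution} is a continuous surjection $\Gamma_k\to G$ whose restriction at each $v\in S$ is conjugate to $\varphi_v$.

Wang's example \cite{Wang} shows that places dividing $|G|$ can prevent the existence of a solution, and no other place is expected to do so. The group $G$ has the \emph{tame approximation property} over $k$ if there is a solution whenever no finite place in $S$ divides $|G|$, see \cite{DLN}. Equivalently, $\SL_{n,k}/G$ satisfies weak approximation off the places dividing $|G|$ \cite{Harari}. By \cite{LA}, this is a consequence of the conjectural property (BM), according to which the rational points of $\SL_{n,k}/G$ are dense in its Brauer--Manin set.

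For solvable groups the question is settled: after the supersolvable case, due to Harpaz and Wittenberg \cite{HW}, Demeio \cite{Demeio} proved (BM) for all of them. For non-abelian simple groups, the results known to us come from Noether's problem or from generic polynomials. Examples are $\fA_5$ \cite{Maeda}, $\PSL_2(\F_7)$ \cite{Mestre} and, by a recent theorem of Scavia, Tschinkel and Zhang \cite{STZ}, all alternating groups. Boughattas and Neftin \cite{BN} showed how to pass from $\fA_5$ and $\fS_n$, $n\neq 2,6$, to extensions whose kernel is a product of such groups. As far as we know, no sporadic group had been shown to satisfy weak approximation off a finite set of places, over any number field. Our main result provides one.

\begin{thm}\label{main}
There is a number field $k_0\supseteq\Q(\sqrt{-11})$ with $[k_0:\Q]\leq 8$ such that the Mathieu group $M_{11}$ has the tame approximation property over every number field containing $k_0$.
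\end{thm}

The field $k_0$ is specified in \S\ref{proofmain}. It does not depend on $S$, so that the theorem concerns all of its places outside $2$, $3$, $5$ and $11$. Since the theorem applies to all finite extensions of $k_0$, the Weil restriction argument of \cite{BN} extends it to an infinite class of groups.

\begin{cor}\label{ext}
Let $k\supseteq k_0$ be a number field and let $1\to M_{11}^m\to E\to Q\to 1$ be an exact sequence of finite groups. If $Q$ has the tame approximation property over $k$, for instance if $Q$ is solvable or alternating, then so does $E$.
\end{cor}

Our solutions are specialisations of a regular extension, an approach initiated for unramified local data by D\`ebes and Ghazi \cite{DG}. The difficulty comes from non-cyclic decomposition groups. K\"onig, Legrand and Neftin \cite{KLN} proved that a regular $G$-extension of $k(T)$ misses some local extension at infinitely many places whenever $G$ has a non-cyclic abelian subgroup, however large $k$ is. The group $M_{11}$ contains both $(\Z/2)^2$ and $(\Z/3)^2$. Two parameters always suffice locally \cite{KN}, but a global solution requires a base with enough rational points. The closest earlier work is that of K\"onig \cite{Koenig}, who solved part of the tame Grunwald problems by specialising families of covers over rational curves in Hurwitz spaces, with inertia groups taken from the branch points.

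We also work over a rational Hurwitz curve, but we use the nodes, components and automorphisms of its \emph{degenerate} covers, which supply many more inertia and decomposition groups. The key step is to exhibit a curve of genus zero whose degenerations are rich enough to account for the whole group. For $M_{11}$, we show that the covers of ramification type $(2,2,3,11)$ form such a curve. For other families of $M_{11}$-covers, see \cite{KoenigM11}.

\subsubsection*{Small groups}
The smallest simple group left open in \cite{BN} was $\fA_6$. After \cite{STZ}, it is $\PSL_2(\F_8)$. We treat this group over every number field, including $\Q$.

\begin{thm}\label{small}
\begin{enumerate}[label=(\roman*)]
\item Let $k$ be any number field. A Grunwald problem for $\PSL_2(\F_8)$ at places not dividing $42$ has a solution, except possibly when some $\varphi_v$ is unramified with image of order $9$ at a place $v$ of norm $5$, $11$, $23$ or $29$.
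\item For $p\in\{11,13,17\}$ there is a number field $k_p$ such that $\PSL_2(\F_p)$ has the tame approximation property over every number field containing $k_p$.
\end{enumerate}
\end{thm}

Thus $\SL_{n,k}/\PSL_2(\F_8)$ always satisfies weak approximation off a finite set of places, and $\PSL_2(\F_8)$ has the tame approximation property when $\sqrt{-3}\in k$. Together with \cite{Mestre,STZ}, Theorem \ref{small} gives this property over large number fields for every non-abelian simple group of order less than $3420=|\PSL_2(\F_{19})|$.

We do not obtain (BM) for these groups, since we do not control the places dividing $|G|$. The tame approximation property for $M_{11}$ over $\Q$ also remains open. The finite computations needed below are displayed, and can be checked by hand with the help of \cite{Atlas}.

\section{Preliminaries}

\subsection{Notation}
From now on, $G$ is a non-abelian finite simple group of order divisible by $6$. The centraliser of $\tau\in G$ is denoted by $Z_G(\tau)$. Groups act on the left, and permutations are composed from right to left.

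Let $v$ be a finite place of $k$ not dividing $|G|$, with residue field $\kappa=\F_q$ and uniformiser $\varpi$. The tame quotient of $\Gamma_{k_v}$ is topologically generated by a generator $\iota$ of inertia and a lift $s$ of the arithmetic Frobenius, with $s\iota s^{-1}=\iota^q$. We choose $s$ to fix a compatible system of roots $\varpi^{1/e}$, with $e$ prime to $q$. A homomorphism $\varphi_v:\Gamma_{k_v}\to G$ is then the same as a \emph{$q$-pair}
$$(\tau,\sigma)=(\varphi_v(\iota),\varphi_v(s)),\qquad \sigma\tau\sigma^{-1}=\tau^q.$$

If $\widetilde W\to W$ is a $G$-torsor over a field $F$ and $z\in\widetilde W(\overline F)$ lies above $x\in W(F)$, the formula $\gamma(z)=\varphi(\gamma)^{-1}z$ defines a homomorphism $\varphi:\Gamma_F\to G$. Its conjugacy class is the \emph{specialisation} of the torsor at $x$.

\subsection{Hurwitz curves}\label{hurwitz}
Let $\fc=(\fc_1,\fc_2,\fc_3,\fc_4)$ be nontrivial conjugacy classes of $G$, with $\fc_1=\fc_2$ and with $\fc_4$ different from the other three. Put $d=3$ if $\fc_3=\fc_1$, and $d=2$ otherwise. Assume that $k$ contains the values of all irreducible characters of $G$ on these classes, and set $R=\mathcal O_k[1/|G|]$.

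By a \emph{cover} we mean a connected admissible $G$-cover $C\to C/G$ of a stable curve of genus zero with four marked points, the inertia classes at these points being $\fc$. Marked points with the same class are not ordered, and isomorphisms of covers are $G$-equivariant. Let $\cH$ be the stack of covers over $R$, let $\cC\to\cH$ be the universal curve upstairs, and let $H$ be the coarse space of $\cH$. Let $\Ni$ be the set of generating tuples $(g_1,g_2,g_3,g_4)\in\prod_i\fc_i$ with product $1$, up to conjugation. We usually omit $g_4$, and we set
$$b_1(g_1,g_2,g_3)=(g_1g_2g_1^{-1},g_1,g_3),\qquad b_2(g_1,g_2,g_3)=(g_1,g_2g_3g_2^{-1},g_2).$$
We use the following standard facts, see \cite[\S\S2--4]{ACV} and \cite{BR} for the stacks and \cite{BF} for the braid action.

\begin{enumerate}[label=(H\arabic*)]
\item The stack $\cH$ is a smooth, proper and tame Deligne--Mumford stack of relative dimension one over $R$. The singular covers form a divisor which is \'etale over $R$, and $\cC$ is smooth over $R$. The space $H$ is a smooth proper curve over $R$, and its formation commutes with base change.
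\item The stack of smooth covers is finite \'etale over $[M_{0,4}/\fS_d]$. The induced map $H_{\overline k}\to\PP^1$ has general fibre $\Ni$ and at most three branch points. Its local monodromies are $b_1$, $b_2^2$, $b_2^2b_1$ if $d=2$, and $b_1$, $b_2b_1$, $b_1b_2b_1$ if $d=3$.
\item The singular covers, or \emph{cusps}, correspond to the cycles of $b_1$ and, if $d=2$, to the cycles of $b_2^2$. The quotient of such a cover has two components. Their preimages are called the two \emph{sides}, and $G$ is transitive on the nodes and on the components of each side. For the cycle of $b_1$ through $(g_i)$, put $y=g_1g_2$. Some node has stabiliser $\langle y\rangle$, and the two components through it have stabilisers $\langle g_1,g_2\rangle$ and $\langle y,g_3\rangle$. They are the three-point covers with branch cycles $(g_1,g_2,y^{-1})$ and $(y,g_3,g_4)$. For a cycle of $b_2^2$ the same holds with $y=g_2g_3$ and the triples $(g_2,g_3,y^{-1})$ and $(g_1,y,g_4)$.
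\end{enumerate}
The description in (H3) is valid in every characteristic prime to $|G|$. The Galois action on cusps preserves the distribution of the $\fc_i$ between the sides, and the conjugacy class of the triple of stabilisers just described. A cusp which is characterised by these data is therefore $k$-rational.

Let $U\subseteq H_k$ be the open set of smooth covers without nontrivial automorphisms. It is dense, because $G$ has trivial centre and no double transposition preserves $\fc$. Removing the ramification locus from $\cC_U$ gives a $G$-torsor
\begin{equation}\label{torsor}
\widetilde W\longrightarrow W
\end{equation}
over a smooth surface. The family $\cC_U/G\to U$ has genus zero, and the fourth marked point is a section. Hence, if $H_k\simeq\PP^1_k$, then $W$ is $k$-rational and $\widetilde W$ is geometrically integral.

\subsection{Frobenius structures}
Let $C$ be a cover over $\overline\kappa$. A \emph{Frobenius} on $C$ is the semilinear automorphism $f$ by which the arithmetic Frobenius acts, for some model over $\kappa$ of the curve with its $G$-action. It commutes with $G$. Since finite fields have procyclic Galois group, $C$ admits a Frobenius exactly when its class lies in $H(\kappa)$. For the same reason, $\alpha f$ is again a Frobenius for every automorphism $\alpha$ of the cover, and $\sigma f$ defines a $\kappa$-model of the underlying curve for every $\sigma\in G$. A Frobenius fixes the fourth marked point of $C/G$, and so preserves each side of a singular cover.

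We shall often use that a smooth projective geometrically connected curve of genus at most one over a finite field has a rational point.

\section{Specialisations near degenerate covers}

\begin{defn}
A $q$-pair $(\tau,\sigma)$, or the corresponding homomorphism $\varphi_v$, is \emph{visible} if there are a cover $C$ over $\overline\kappa$, a Frobenius $f$ on $C$, an automorphism $\alpha$ of the cover and a point $z\in C(\overline\kappa)$ such that
$$f\alpha f^{-1}=\alpha^q,\qquad \tau\alpha z=z,\qquad \sigma fz=z.$$
If $v$ is real and $\sigma$ is the image of complex conjugation, $\varphi_v$ is \emph{visible} if some complex cover has an antiholomorphic involution $f$, commuting with $G$, such that $\sigma f$ has a fixed point. At a complex place there is no condition.
\end{defn}

Visibility depends only on the conjugacy class of $\varphi_v$. The cover may be singular, and $z$ may be a node or a ramification point.

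\begin{thm}\label{criterion}
Assume that $H_k\simeq\PP^1_k$. Then every Grunwald problem $(\varphi_v)_{v\in S}$ at places not dividing $|G|$, in which all $\varphi_v$ are visible, has a solution.
\end{thm}

The proof rests on an equivariant form of Hensel's lemma.

\begin{lem}\label{lifting}
A visible homomorphism $\varphi_v$ is the specialisation of \eqref{torsor} at a point of $W(k_v)$.
\end{lem}

\begin{proof}
Suppose that $v$ is finite. Choose $e$ prime to $q$ with $\tau^e=\alpha^e=1$, and then $n\geq1$ such that $e\mid q^n-1$, $\sigma^n=1$ and $f^nz=z$. Let $F_n/k_v$ be the unramified extension of degree $n$, with ring of integers $\mathcal O_n$. Let $F'=F_n(\varpi^{1/e})$, with ring of integers $\mathcal O'$ and maximal ideal $\mathfrak m'$. Then $\varphi_v$ factors through $\Delta=\Gal(F'/k_v)=\langle\iota\rangle\rtimes\langle s\rangle$.

The pointed cover $(C,z)$ is defined over $\F_{q^n}$, and $\Delta$ acts semilinearly on the pointed curve, with $\iota$ acting by $\tau\alpha$ and $s$ by $\sigma f$. An element $\delta\in\Delta$ normalises the action of $G$, on which it induces conjugation by $\varphi_v(\delta)$. Let $A$ be the universal deformation ring of the point $(C,z)$ of $\cC$. By (H1) we have $A\simeq\mathcal O_n[[x_1,x_2]]$. By universality, the action of $\Delta$ extends to $A$ and to the universal pointed curve over $A$.

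Since $e$ is invertible and $F_n/k_v$ is unramified, $\mathcal O_n$ has an element of $\Delta$-trace one. Consequently $\mathcal O_n$-modules with a semilinear action of $\Delta$ have no higher cohomology. Lifting step by step modulo the powers of $\varpi$, we obtain an equivariant local $\mathcal O_n$-homomorphism $A\to\mathcal O_n$. If $I$ is its kernel and $\Lambda=I/I^2$, the surjection $I\to\Lambda$ has an equivariant section. This identifies $A$ equivariantly with the completed symmetric algebra of $\Lambda$. The equivariant local $\mathcal O_n$-homomorphisms $A\to\mathcal O'$ thus form the set $\Hom_{\mathcal O_n}(\Lambda,\mathfrak m')^\Delta$. By Galois descent, this is a lattice in a $k_v$-form of $\Hom_{\mathcal O_n}(\Lambda,F')$, so no nonzero element of $A$ vanishes identically on it.

As $\widetilde W$ is open and dense in $\cC_k$, one of these homomorphisms defines a point $z'\in\widetilde W(F')$. The corresponding pointed curve carries a semilinear action of $\Delta$ fixing the marked point. The maps $\varphi_v(\delta)^{-1}\delta$ commute with $G$, and they show that the Galois conjugate $\delta(z')$ equals $\varphi_v(\delta)^{-1}z'$. Hence $z'$ lies above a point of $W(k_v)$ with specialisation $\varphi_v$.

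If $v$ is real, we use the analytic deformation space of $(C,z)$ instead. It is a smooth germ, on which $\sigma f$ induces an antiholomorphic involution. The fixed locus of such an involution is contained in no proper analytic subset, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The specialisation of \eqref{torsor} is locally constant on $W(k_v)$. By Lemma \ref{lifting}, it equals $\varphi_v$ on a nonempty open set, for each $v\in S$. Since $W$ is smooth and $k$-rational, Hilbert's irreducibility theorem with weak approximation \cite{Ekedahl} gives a point of $W(k)$ which lies in all these open sets and whose fibre in $\widetilde W$ is connected. The specialisation at this point is a solution.
\end{proof}

The next lemma allows visibility to be read off from (H3).

\begin{lem}\label{visible}
Let $(\tau,\sigma)$ be a $q$-pair, and let $C$ be a cover with a Frobenius $f$.
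\begin{enumerate}[label=(\roman*)]
\item If $(\tau,\sigma)$ is visible, then so is $(1,\sigma)$.
\item If $Z_G(\tau)$ is the stabiliser of a node of $C$, or of a point above the fourth marked point, then $(\tau,\sigma)$ is visible.
\item Suppose that $C$ is singular, and let $B$ be a component with stabiliser $M$. Assume that $\tau$ is central in $M$, that $\tau$ fixes the nodes on $B$, and that $B/\langle\tau\rangle$ has genus at most one. Then $(\tau,\sigma)$ is visible in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $M=Z_G(\tau)$;
\item $\sigma\in M$ and $fB=B$.
\end{enumerate}
The equality $fB=B$ holds whenever $M$ is its own normaliser in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), replace $\alpha$ by the identity.

Let $z$ be a node or a point above the fourth marked point, and suppose that $\tau z=z$. The $G$-orbit of $z$ is stable under $f$, so $fz=\nu^{-1}z$ for some $\nu\in G$. If $\tau$ acts by $\zeta$ on the tangent line at $z$, taken on a fixed side in the case of a node, then it acts by $\zeta^q$ on the tangent line at $fz$. The stabiliser of $z$ acts faithfully on its tangent line. Therefore $\nu\tau\nu^{-1}=\tau^q$, and
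\begin{equation}\label{nu}
\sigma\nu^{-1}\in Z_G(\tau).
\end{equation}
Under the hypothesis of (ii) this gives $\sigma fz=z$, and we take $\alpha=1$.

In (iii), the component $fB$ is a translate of $B$ with stabiliser $M$, which proves the last assertion. We have $\sigma fB=B$ in both cases. This is clear in case (b). In case (a), apply \eqref{nu} to a node on $B$ and note that $fB=\nu^{-1}B$.

Define $\alpha$ to be $g\tau^{-1}g^{-1}$ on $gB$ for $g\in G$, and the identity on the other side. The assumptions on $\tau$ make $\alpha$ a well-defined automorphism of the cover. The automorphism $f\alpha f^{-1}=(\sigma f)\alpha(\sigma f)^{-1}$ acts on $B$ as $\sigma\tau^{-1}\sigma^{-1}=\tau^{-q}$, and hence equals $\alpha^q$. Finally, $\sigma f$ defines a $\kappa$-model of $B/\langle\tau\rangle$, which has a rational point. Thus $\sigma fz=\tau^jz$ for some $z\in B(\overline\kappa)$ and some $j$. The data $(C,\alpha^jf,\alpha,z)$ show that $(\tau,\sigma)$ is visible.
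\end{proof}

\section{The Mathieu group $M_{11}$}

In this section $G=M_{11}$, of order $7920=2^4\cdot3^2\cdot5\cdot11$. We recall the following from \cite{Atlas}.
\begin{itemize}
\item The nontrivial cyclic subgroups have orders $2,3,4,5,6,8,11$, with one conjugacy class for each order. Elements of a given order are conjugate, except that there are two classes of order $8$ and two of order $11$.
\item The centraliser of an element of order $2$, $3$ or $4$ is respectively $\GL_2(\F_3)$, $\Z/3\times\fS_3$ or $\Z/8$. An element of order at least $5$ generates its centraliser.
\item There is a transitive action on $12$ points whose stabiliser is a maximal subgroup $L\simeq\PSL_2(\F_{11})$. Elements of order $2$, $3$, $6$, $11$ have cycle types $1^42^4$, $1^33^3$, $1\cdot2\cdot3\cdot6$, $1\cdot11$ in this action. Every proper subgroup of order divisible by $22$ is conjugate to $L$.
\end{itemize}
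Let $\fc$ consist of classes of elements of orders $(2,2,3,11)$. The choice of $\fc_4$ is made below. The curve $H$ is defined over $K=\Q(\sqrt{-11})$.

\begin{prop}\label{curve}
We have $H_K\simeq\PP^1_K$. The cusps attached to $b_2^2$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is a $K$-rational cusp with a component which is an $L$-cover of type $(2,3,11)$.
\item There is a $K$-rational cusp whose nodes have stabilisers of order $5$.
\item There is a $K$-rational cusp with a node whose stabiliser $\langle y\rangle$ has order $6$, lying on a component $B$ with stabiliser $Z_G(y^2)$. The curve $B/\langle y^2\rangle$ has genus zero.
\item There are exactly four cusps with a node whose stabiliser $\langle y\rangle$ has order $8$. In each of them this node lies on a component $B$ with stabiliser $Z_G(y^4)$, and $B/\langle y^4\rangle$ has genus zero.
\end{enumerate}
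\end{prop}

\subsection{The braid orbit}

\begin{lem}\label{count}
The set $\Ni$ has $77$ elements.
\end{lem}

\begin{proof}
Fix $g_4\in\fc_4$. It lies in exactly one conjugate of $L$, say $L$ itself. By the Frobenius character formula, the numbers of triples of elements of orders $(2,2,3)$ with product $g_4^{-1}$ in $G$ and in $L$ are
$$\frac{165^2\cdot440}{7920}\Bigl(1-\frac3{25}\Bigr)=1331,\qquad
\frac{55^2\cdot110}{660}\Bigl(1+\frac1{25}-\frac2{25}\Bigr)=484.$$
The nontrivial characters which contribute are the three of degree $10$ for $G$, and those of degrees $5$ and $10$ for $L$. The remaining $847$ triples generate $G$, and $Z_G(g_4)\simeq\Z/11$ acts freely on them.
\end{proof}

To list $\Ni$, we use the action of $G$ on $11$ points. We identify these with $\F_9\cup\{\mathtt X,\mathtt Y\}$, so that the derived group of the stabiliser of $\mathtt X$ is $\PSL_2(\F_9)$ acting on the projective line, with $\mathtt Y=\infty$. Write $\F_9=\F_3(i)$ with $i^2=-1$, and denote $a+b(i-1)$ by the digit $a+3b$, for $0\leq a,b\leq2$. The maps $x\mapsto x+1$ and $x\mapsto1/x$ are
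$$t=\texttt{(012)(345)(678)},\qquad \gamma=\texttt{(0Y)(35)(48)(67)}.$$
The group $Z_G(t)$ is generated by the translations of $\F_9$ and an involution $r$ fixing $0$. This involution acts on $\F_9$ as an $\F_3$-linear reflection with axis $\F_3$. It exchanges $\mathtt X$ and $\mathtt Y$, since involutions of $G$ have three fixed points. It does not negate $i$, for otherwise $(r\gamma)^2$ would be a $3$-cycle. After applying the automorphism of $\F_9$ to the labels if necessary, it negates $i-1$, that is,
$$r=\texttt{(36)(47)(58)(XY)}.$$

Each of the $165$ subsets $T$ with three elements is the fixed set of a unique involution $g_T$. These involutions are computed from $g_{\mathtt{12X}}=\gamma$ by the rule $g_{h(T)}=hg_Th^{-1}$. An element of $\Ni$ can be written as $(g_{T_1},g_{T_2},t)$, and so is a pair $(T_1,T_2)$ modulo $Z_G(t)$. Put $y=g_{T_2}t$. The permutations $\rho=b_2^{-2}$ and $w=b_2^2b_1$ are given by
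\begin{equation}\label{moves}
\rho(T_1,T_2)=(y(T_1),T_2),\qquad w(T_1,T_2)=(t^{-1}(T_2),T_1).
\end{equation}
We have $g_{\mathtt{06X}}=\texttt{(18)(25)(3Y)(47)}$ and $g_{\mathtt{012}}=r$, and therefore
$$g_{\mathtt{06X}}\,g_{\mathtt{012}}\,t=\texttt{(08YX3415672)}.$$
We take for $\fc_4$ the class of the inverse of this $11$-cycle.

Table \ref{orbit} lists the orbit of $(\mathtt{06X},\mathtt{012})$ under \eqref{moves}. The sets $T_2$ in different rows are inequivalent under $Z_G(t)$. Their stabilisers in $Z_G(t)$ are trivial, except for $\langle r\rangle$ in rows $\mathtt{047}$ and $\mathtt{058}$, for $\langle y^2\rangle$ in row $\mathtt{048}$, and for $\langle y\rangle$ in row $\mathtt{012}$. The sets $T_1$ are taken modulo these stabilisers and are numbered from left to right. The square brackets are the cycles of $\rho$.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
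\begin{tabular}{|c|l|c|l|}
\hline
$T_2$ & $y=g_{T_2}t$ & Numbers & $T_1$\\
\hline
\texttt{124} & \texttt{(0127X85Y346)} & 1--11 & \texttt{[36X 048 156 02Y 137 24X 678 05X 18Y 235 47Y]}\\
\texttt{047} & \texttt{(02)(348X675Y)} & 12--19 & \texttt{[067 257 05Y 23Y] [46X 678 57X 56Y]}\\
\texttt{058} & \texttt{(02)(378Y645X)} & 20--27 & \texttt{[28X 03Y 267 048] [456 45X 35X 37X]}\\
\texttt{123} & \texttt{(01268)(3Y4X5)} & 28--32 & \texttt{[06Y 148 02X 156 238]}\\
\texttt{36X} & \texttt{(0472Y)(18653)} & 33--42 & \texttt{[678 256 35Y 013 148] [028 46Y 057 234 17Y]}\\
\texttt{57X} & \texttt{(0832Y)(14567)} & 43--52 & \texttt{[346 257 16Y 047 158] [358 236 27Y 01Y 048]}\\
\texttt{12X} & \texttt{(012Y)(3874)} & 53--60 & \texttt{[17Y 024 13Y 028] [148 237 48Y 037]}\\
\texttt{48X} & \texttt{(02Y)(346)(578)} & 61--66 & \texttt{[034 246 36Y] [257 78Y 058]}\\
\texttt{048} & \texttt{(034782)(165)(XY)} & 67--74 & \texttt{[025 013] [58Y 12X] [46X 57Y] [247 078]}\\
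\texttt{012} & \texttt{(012)(375648)(XY)} & 75--77 & \texttt{[06X] [346] [056]}\\
\hline
\end{tabular}
\medskip
\caption{The Nielsen class of type $(2,2,3,11)$ in $M_{11}$}\label{orbit}
\end{table}

The involution $w$ fixes the entries $10$, $13$, $42$ and exchanges the following $37$ pairs:
{\small\begin{gather*}
(1,36)\,(2,68)\,(3,67)\,(4,56)\,(5,12)\,(6,43)\,(7,76)\,(8,48)\,(9,61)\,(11,38)\\
(14,64)\,(15,44)\,(16,46)\,(17,77)\,(18,49)\,(19,47)\,(20,34)\,(21,37)\,(22,32)\\
(23,73)\,(24,29)\,(25,57)\,(26,60)\,(27,66)\,(28,41)\,(30,54)\,(31,74)\,(33,75)\\
(35,53)\,(39,63)\,(40,69)\,(45,50)\,(51,59)\,(52,71)\,(55,65)\,(58,70)\,(62,72).
\end{gather*}}%
Each pair is checked by applying a translation and possibly $r$. For example, $w$ sends entry $4$, namely $(\mathtt{02Y},\mathtt{124})$, to $(\mathtt{013},\mathtt{02Y})$. Applying $r$ and then $t^{-1}$ gives $(\mathtt{028},\mathtt{12X})$, which is entry $56$. It follows that $b_1=\rho w$ has the following $18$ cycles:
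{\small\begin{gather*}
(3,68)\,(16,47)\,(26,57)\,(6,44,12)\,(23,74,32)\\
(9,62,71,48)\,(10,11,39,61)\,(21,33,75,34)\,(24,30,55,66)\\
(2,67,4,53,36)\,(5,13,14,65,56)\,(17,77,18,50,46)\,(20,35,54,31,73)\,(25,58,69,41,29)\\
(1,37,22,28,42,38)\,(7,76,8,49,19,43)\,(15,45,51,60,27,64)\,(40,70,59,52,72,63).
\end{gather*}}%

\begin{proof}[Proof of Proposition \ref{curve}]
The $77$ entries of Table \ref{orbit} are distinct, and the listed transpositions connect all $21$ cycles of $\rho$. The corresponding tuples therefore generate conjugate subgroups. These contain elements of orders $11$ and $8$, and hence equal $G$. By Lemma \ref{count}, the table is all of $\Ni$. So $H_K$ is geometrically connected. The permutations $b_1$, $b_2^2$ and $w$ have $18$, $21$ and $40$ cycles, and the Riemann--Hurwitz formula gives
$$2-2g(H_K)=18+21+40-77=2.$$
Once (i) is proved, it follows that $H_K\simeq\PP^1_K$.

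(i) Row $\mathtt{124}$ gives the only cusp attached to $b_2^2$ for which $y$ has order $11$, so this cusp is rational. In the action on $12$ points, the elements $g_{T_2}$, $t$, $y^{-1}$ have total index $4+6+10<22$. By Riemann--Hurwitz, they generate an intransitive group. Its order is divisible by $22$, so it is conjugate to $L$.

(ii) The element $y$ has order $5$ in rows $\mathtt{123}$, $\mathtt{36X}$ and $\mathtt{57X}$. In the last two, $\langle g_{T_2},t\rangle$ fixes $\mathtt X$, whereas in the first it fixes none of the $11$ points. Row $\mathtt{123}$ consists of a single cusp, which is therefore rational.

(iii) The element $y$ has order $6$ in rows $\mathtt{048}$ and $\mathtt{012}$. In the latter, $\langle g_{T_2},t\rangle$ is cyclic. In the former, $g_{T_2}$ exchanges the coordinates $a$ and $b$, and $y^2$ is the translation by $i$. Thus $\langle g_{T_2},t\rangle$ has order $18$ and equals $Z_G(y^2)$. The curve $B/\langle y^2\rangle$ is an $\fS_3$-cover of type $(2,3,2)$, of genus zero.

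It remains to single out one of the four cusps in row $\mathtt{048}$. The element $y$ lies in exactly one conjugate of $L$. The numbers of involutions $g$ with $(gy)^{-1}\in\fc_4$, in $G$ and in this conjugate, are
$$\frac{165\cdot720}{7920}\Bigl(1+\frac35\Bigr)=24,\qquad \frac{55\cdot60}{660}\Bigl(1-\frac15+\frac25\Bigr)=6.$$
The four cusps correspond to four $\langle y\rangle$-orbits of six such involutions, and so account for all of them. Hence exactly one of these cusps has $\langle g_{T_1},y\rangle\neq G$, and this cusp is rational.

(iv) These are the cusps of rows $\mathtt{047}$ and $\mathtt{058}$, where $y^4=r$. The group $\langle g_{T_2},t\rangle=\langle y,t\rangle$ lies in $Z_G(r)\simeq\GL_2(\F_3)$ and contains elements of orders $8$ and $3$. The only subgroup of index two of $\GL_2(\F_3)$ has no element of order $8$, so $\langle g_{T_2},t\rangle=Z_G(r)$. The curve $B/\langle r\rangle$ is an $\fS_4$-cover of type $(2,3,4)$, of genus zero.
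\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We define $k_0$ to be the field of definition over $K$ of one of the four cusps in Proposition \ref{curve}(iv). Since $\Gamma_K$ permutes these cusps, $[k_0:K]\leq4$.

At places of small norm, the Weil bounds are too weak to produce the unramified local extensions. Those of degrees $5$ and $11$ will come from elliptic curves.

\begin{lem}\label{modular}
Let $k\supseteq K$, and let $v$ be a finite place of $k$ not dividing $330$. If $\sigma\in G$ has order $5$ or $11$, then $(1,\sigma)$ is visible.
\end{lem}

\begin{proof}
As $\sqrt{-11}\in k$, the norm $q$ is a square modulo $11$. Being prime to $330$, it is at least $23$. Let $C$ be the reduction of the cusp in Proposition \ref{curve}(i), let $f$ be a Frobenius on it, and let $B$ be the component with stabiliser $L$ given there. Then $fB=B$.

Triples of type $(2,3,11)$ in $L$ are rigid. So, for a suitable identification $L\simeq\PSL_2(\F_{11})$, the curve $B$ is equivariantly isomorphic to the modular curve $X(11)$ over $\overline\kappa$. We view the latter as classifying elliptic curves $E$ with a basis of $E[11]$ up to scalars, whose Weil pairing lies in a fixed orbit of $\F_{11}^{\times2}$ on the primitive $11$-th roots of unity. Since $q$ is a square modulo $11$, this moduli problem and its $L$-action are defined over $\kappa$. The resulting Frobenius is $f$. Indeed, the two differ by an $L$-equivariant automorphism of $B$, which fixes the three branch points in $B/L$ and hence lies in the trivial centre of $L$.

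An elliptic curve $E/\kappa$ with Frobenius endomorphism $\pi$ thus gives a point $z\in B(\overline\kappa)$ and an element $\sigma_E\in L$ with $\sigma_Efz=z$. Up to inversion, $\sigma_E$ is the class of the matrix of $\pi$ on $E[11]$. The pair $(1,\sigma_E)$ is visible. By Deuring's theorem \cite[Theorems 4.1 and 4.2]{Waterhouse}, every integer $a$ prime to $q$ with $a^2<4q$ is the trace of $\pi$ for some $E$ with endomorphism ring $\Z[\pi]$.

Choosing $1\leq a\leq5$ with $a^2\equiv9q\pmod{11}$ gives an element $\sigma_E$ of order $5$. This suffices, as $G$ has one class of that order.

Next choose $1\leq a\leq5$ with $a^2\equiv4q\pmod{11}$. We first arrange that $\Q(\pi)\neq K$. If $\Q(\pi)=K$, the residue characteristic splits in $K$, so it is at least $23$. Moreover $q\neq23$, since for $q=23$ we have $a^2-4q=-88$. Hence $q\geq31$, and we may replace $a$ by $11-a$. This changes the field, because an ordinary Weil $q$-number in $K$ is unique up to sign and conjugation.

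Now $\pi$ has a double eigenvalue on $E[11]$, and is not scalar there since the endomorphism ring is $\Z[\pi]$. Thus $\sigma_E$ has order $11$. Choose a prime $\ell\nmid 11q$ which splits in $\Q(\pi)$ and is not a square modulo $11$. There is an isogeny $E\to E'$ of degree $\ell$ over $\kappa$. It identifies the Galois modules $E[11]$ and $E'[11]$ and raises the Weil pairing to the power $\ell$. So $\sigma_E$ and $\sigma_{E'}$ are conjugate by an element of $\PGL_2(\F_{11})\smallsetminus L$. They represent the two classes of order $11$ in $L$, and hence in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\supseteq k_0$. This field has no real place. By Theorem \ref{criterion} and Proposition \ref{curve}, it is enough to show that every $q$-pair $(\tau,\sigma)$ is visible, at every finite place not dividing $330$. The cusps in parts (i)--(iii) of Proposition \ref{curve} and the chosen cusp in part (iv) are $k$-rational, so their reductions admit a Frobenius. We argue according to the order of $\tau$.

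If $\tau$ has order $11$, then $Z_G(\tau)$ is the stabiliser of a point above the fourth marked point, on any of these covers. If $\tau$ has order $5$ or $6$, then $Z_G(\tau)$ is the stabiliser of a node of the cusp (ii) or (iii) respectively. If $\tau$ has order $4$ or $8$, it is the stabiliser of a node of the cusp (iv). In all these cases Lemma \ref{visible}(ii) applies.

If $\tau$ has order $3$ or $2$, we apply case (a) of Lemma \ref{visible}(iii) to a translate of the component $B$ of the cusp (iii) or (iv) respectively.

Finally let $\tau=1$. If $\sigma$ has order $1$, $2$, $3$, $4$, $6$ or $8$, it commutes with an involution $\tau'$. Since $q$ is odd, $(\tau',\sigma)$ is a $q$-pair. We have just seen that it is visible, and Lemma \ref{visible}(i) applies. The orders $5$ and $11$ are covered by Lemma \ref{modular}.
\end{proof}

\subsection{Proof of Corollary \ref{ext}}
We follow the reduction to a Weil restriction used in \cite[\S\S3--4]{BN}. Put $N=M_{11}^m$, with $m\geq1$. Since $M_{11}$ is simple and has no outer automorphism, $\Aut(N)=N\rtimes\fS_m$. The preimage of $\fS_m$ under $E\to\Aut(N)$ is a complement to $N$. Hence $E=N\rtimes Q$, where $Q$ permutes the factors of $N$.

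Consider a Grunwald problem $(\varphi_v)_{v\in S}$ for $E$ at places not dividing $|E|$. Enlarge it by unramified conditions at further such places, with Frobenius elements running through all conjugacy classes of $E$. By Jordan's lemma, any homomorphism with these restrictions is surjective. Let $\psi:\Gamma_k\to Q$ solve the induced problem for $Q$. After conjugating the $\varphi_v$, we may assume that they lift the restrictions of $\psi$.

The action of $\Gamma_k$ on the $m$ factors through $\psi$ defines an \'etale algebra $\prod_jk_j$ over $k$, where the $k_j$ are fields. The lifts of $\psi$ to $E$, up to conjugation by $N$, are classified by the first cohomology of the twist of $N$ by $\psi$. By Shapiro's lemma this set is $\prod_j\coh^1(k_j,M_{11})$, and localisation at $S$ becomes the map
$$\prod_j\coh^1(k_j,M_{11})\longrightarrow\prod_j\ \prod_{v\in S}\ \prod_{v'\mid v}\coh^1(k_{j,v'},M_{11}).$$
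Each $k_j$ contains $k_0$, so this map is surjective by Theorem \ref{main}. The examples of $Q$ in the statement are provided by \cite[Theorem 1.1]{Demeio}, combined with \cite[Corollary 6.3]{LA}, and by \cite[Theorem 1]{STZ}.\qed

\section{Grunwald problems for small simple groups}

In this section $G=\PSL_2(\F_\ell)$ with $\ell\in\{8,11,13,17\}$. The classes $\fc$ have type $(2,2,2,3)$ if $\ell=8$, and type $(2,2,2,\ell)$ otherwise. Four-point Hurwitz spaces for $\PSL_2(\F_8)$ were studied by Hallouin \cite{Hallouin}. For prime $\ell$ we use the classical description by Markoff triples, for which see also \cite{Chen}.

\subsection{The Hurwitz curves}

\begin{prop}\label{markoff}
In each of the four cases, $H$ is geometrically connected of genus zero, and the braid action is as in Table \ref{types}. On a cycle of $b_1$ of length $e$, the element $g_1g_2$ has order $e$.
\end{prop}

\begin{table}[ht]
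\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ell$ & $|\Ni|$ & Cycle type of $b_1$ & Fixed points of $b_2b_1$ & Fixed points of $b_1b_2b_1$\\
\hline
$8$ & $54$ & $2^3\,7^3\,9^3$ & $3$ & $0$\\
$11$ & $22$ & $3^2\,5^2\,6$ & $1$ & $0$\\
$13$ & $52$ & $2^3\,3^2\,6\;7^3\,13$ & $1$ & $0$\\
$17$ & $85$ & $2^4\,3^3\,4^2\,8^2\,9^3\,17$ & $1$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The braid action for $\PSL_2(\F_\ell)$}\label{types}
\end{table}

\begin{proof}
\emph{Coordinates.} Let $\ell=8$, and let $\omega$ be the determinant on $\F_8^2$. The involutions of $G=\SL_2(\F_8)$ correspond to the nonzero vectors $u$, by $x\mapsto x+\omega(x,u)u$. For a triple of involutions, put $(a,b,c)=(\omega(u_1,u_2),\omega(u_2,u_3),\omega(u_1,u_3))$. Then $\tr(g_1g_2)=a^2$ and $\tr(g_1g_2g_3)=a^2+b^2+c^2+abc$, and the product has order $3$ exactly when the latter trace is $1$. Such a triple generates $G$. Indeed, a proper subgroup of order divisible by $3$ lies in a dihedral group of order $18$, in which a product of three involutions is an involution. Hence $\Ni$ is the set of solutions of
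$$a^2+b^2+c^2+abc=1$$
with at most one coordinate equal to zero.

Let $\ell$ be prime. An involution of $G$ lifts to $\pm u\in\SL_2(\F_\ell)$ with $\tr u=0$. Define $(a,b,c)$ as above with the symmetric form $-\tr(uu')$ in place of $\omega$. Fricke's identity reads $\tr(u_1u_2u_3)^2=4-a^2-b^2-c^2+abc$. So the product has order $\ell$ exactly when
$$a^2+b^2+c^2=abc,\qquad(a,b,c)\neq(0,0,0),$$
the origin corresponding to a trivial product. The Gram determinant of the $u_i$ is then $8$, which is the discriminant of the space of matrices of trace zero. Thus every solution comes from a basis of this space, unique up to the orthogonal group $\{\pm1\}\times\PGL_2(\F_\ell)$. In particular the $g_i$ lie in no Borel subgroup, and so they generate $G$. Since $\PGL_2(\F_\ell)$ exchanges the two classes of order $\ell$, the set $\Ni$ is the set of nonzero solutions modulo changes of two signs.

In all cases $b_1(a,b,c)=(a,c,ac-b)$ and $b_2(a,b,c)=(ab-c,b,a)$, so that
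$$b_2b_1(a,b,c)=(b,c,a),\qquad b_1b_2b_1(a,b,c)=(b,a,ab-c).$$

\emph{Cycles.} The map $b_1$ acts on each conic $a=\mathrm{constant}$ by a linear map of trace $a$ and determinant $1$. For $\ell=8$, the value $a=0$ gives the six points $(0,b,b+1)$ with $b\notin\F_2$, which form three cycles of length $2$. The value $a=1$ gives no point. Each of the other six values gives a single cycle, of length $7$ or $9$ according as $x^2+ax+1$ splits or not. For prime $\ell$, the cycles attached to each value of $\pm a$ are as follows.
$$\begin{array}{c|ccccccccc}
\pm a&0&1&2&3&4&5&6&7&8\\ \hline
\ell=11&-&3^2&-&5&5&6\\
\ell=13&2^3&3^2&13&7&6&7&7\\
\ell=17&2^4&3^3&17&9&9&8&4^2&9&8
\end{array}$$
Each length is the order in $G$ of an element of trace $a$, and so is the order of $g_1g_2$.

The fixed points of $b_2b_1$ are given by the three roots of $a^3+a^2+1$ if $\ell=8$, and by $(3,3,3)$ otherwise. The involution $b_1b_2b_1$ has no fixed point if $\ell=8$. For prime $\ell$, its only possible fixed point is the class of $(a,a,4)$ with $a^2=8$. This establishes Table \ref{types}. In each row the three permutations have $|\Ni|+2$ cycles in total, so the genus is zero provided that the action is transitive.

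\emph{Transitivity.} Call a value of $a$ (up to sign) \emph{full} if its conic is a single cycle. As $b_2b_1$ permutes the coordinates cyclically, all points having a given full value $a$ among their coordinates lie in one orbit $O_a$.

For $\ell=8$, all $a\notin\F_2$ are full, and the points $(0,a,a+1)$ give $O_a=O_{a+1}$. The three resulting orbits are permuted cyclically by $\Aut(\F_8)$, so they either coincide or are distinct. If they were distinct, each point with first coordinate $a$ would have $b\in\{0,a,a+1\}$. This allows at most six points on a conic which has seven or nine.

For prime $\ell$, the values which occur and are not full have squares in $\{0,1\}$ for $\ell=11,13$, and in $\{0,1,2\}$ for $\ell=17$. No nonzero triple of such values satisfies $(a^2+b^2+c^2)^2=a^2b^2c^2$. So every point has a full coordinate. For $\ell=11$, the point $(3,6,4)$ links the three full values. For $\ell=13,17$, the value $2$ is full, and its conic $(b-c)^2=-4$ has points with every value of $b$. Hence all the $O_a$ coincide.
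\end{proof}

\subsection{Proof of Theorem \ref{small}(i)}
Let $G=\PSL_2(\F_8)$. The centraliser of an involution is $(\Z/2)^3$, and that of an element of order $3$, $7$ or $9$ is cyclic, of order $9$, $7$ or $9$ respectively. The dihedral subgroups of orders $6$ and $18$ are their own normalisers.

\emph{Step 1: the cusps with $a=0$.} Such a cusp has a node $z$ whose stabiliser is generated by the involution $y=g_1g_2$. The two components through $z$ have genus zero. One of them, $B$, has stabiliser $V=\langle g_1,g_2\rangle\simeq(\Z/2)^2$, and the other, $B'$, has stabiliser $\langle y,g_3\rangle\simeq\fS_3$. If $u$ is the vector attached to $y$, then $u_1=cu$ and $u_2=bu$. So the three cusps correspond to the three four-groups $V$ with $y\in V\subset Z_G(y)$. The three pairs $(V,y)$ are not conjugate, and hence each of these cusps is $\Q$-rational. In particular $H_\Q\simeq\PP^1_\Q$, and Theorem \ref{criterion} applies over every number field.

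Let $f$ be a Frobenius on the reduction of such a cusp, or an antiholomorphic automorphism of the complex cover commuting with $G$. Then $f$ preserves $B'$. It fixes $z$, which is the only node on $B'$ with stabiliser $\langle y\rangle$, and so it preserves $B$. In the complex case, $f^2$ has finite order and acts by positive real numbers on the two tangent lines at $z$, so $f^2=1$. Since $f$ and $yf$ both fix $z$, all homomorphisms at real places are visible.

\emph{Step 2: ramified pairs.} Let $(\tau,\sigma)$ be a $q$-pair with $\tau\neq1$. If $\tau$ has order $2$, then $\sigma$ lies in a four-group containing $\tau$. We conclude by Step 1 and case (b) of Lemma \ref{visible}(iii).

If $\tau$ has order $e\in\{7,9\}$, then $q\equiv\pm1\pmod e$, because $\tau^q$ is conjugate to $\tau$. The three cusps with nodes of order $e$ are distinguished by the trace of $g_1g_2$, that is, by the inertia class at the nodes. The Frobenius raises this class to the power $q^{\pm1}$, so the three cusps lie in $H(\kappa)$. Lemma \ref{visible}(ii) applies.

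Let $\tau$ have order $3$, and fix a primitive cube root of unity $\zeta\in\overline\kappa$. Let $D$ be the coarse moduli curve over $\overline\kappa$ of pairs $(C,z)$, where $z$ is a fixed point of $\tau$ above the fourth marked point, at which $\tau$ acts by $\zeta$. For a given $C$, the group $Z_G(\tau)/\langle\tau\rangle\simeq\Z/3$ acts simply transitively on these points. So $D\to H_{\overline\kappa}$ is a cyclic cover of degree $3$, ramified exactly where an automorphism of $C$ moves them.

There is no ramification at the cusps. Indeed, on the side of the fourth marked point, an automorphism fixes the three special points of the quotient. The components there have stabiliser $G$ or $\fS_3$, which is its own normaliser and has trivial centre, so the automorphism is the identity on that side. Among smooth covers, exactly three have an automorphism $\alpha$ of order $3$, by (H2) and Table \ref{types}. Such an $\alpha$ cannot fix $z$, since the stabiliser of $z$ in $G\times\langle\alpha\rangle$ is cyclic. Thus $D\to H_{\overline\kappa}$ is totally ramified at three points and unramified elsewhere, and $D$ is connected of genus one.

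Since $\sigma\tau\sigma^{-1}=\tau^q$, the map $(C,z)\mapsto(C^{(q)},\sigma z^{(q)})$ preserves $D$, where the exponent denotes the Frobenius conjugate. It defines a $\kappa$-model of $D$. A rational point of this model is a pair $(C,z)$ with a Frobenius $f$ such that $\sigma fz=z$. Hence $(\tau,\sigma)$ is visible, with $\alpha=1$.

\emph{Step 3: unramified pairs.} Let $\tau=1$. If $\sigma$ has order at most $3$, we apply case (b) of Lemma \ref{visible}(iii) to $B'$. If $\sigma$ has order $9$ and $q\equiv1\pmod3$, we apply Lemma \ref{visible}(i) to $(\sigma^3,\sigma)$. If $\sigma$ has order $9$ and $q\equiv-1\pmod9$, the cusps with nodes of order $9$ lie in $H(\kappa)$. They have a component of genus zero whose stabiliser is dihedral of order $18$, and case (b) applies again.

For the remaining cases, choose a smooth cover $C$ with a Frobenius $f$. One exists because $|H(\kappa)|=q+1$, there are nine cusps, and only three of them are rational when $q=5$. The multiplicity in the first \'etale cohomology of $C$ of a nontrivial irreducible character $\chi$, afforded by a representation $V_\chi$, is
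$$h_\chi=\sum_{j=1}^4\operatorname{codim}V_\chi^{g_j}-2\chi(1).$$
The group $G$ has a rational character $\chi_7$ and three conjugate irrational characters of degree $7$, a character $\chi_8$ of degree $8$, and three characters of degree $9$. The character table \cite{Atlas} gives $h_{\chi_7}=4$, $h_{\chi_8}=2$, and $h_\chi=0$ in degree $9$. We count the fixed points of $\sigma f$ by the Lefschetz formula and the Weil bounds.

If $\sigma$ has order $7$, the characters of degree $7$ vanish at $\sigma$ and $\chi_8(\sigma)=1$. So $\sigma f$ has at least $q+1-2\sqrt q>0$ fixed points.

On the three classes of order $9$, we have $\chi_7=1$ and $\chi_8=-1$, while each irrational character of degree $7$ has average zero. The average number of fixed points of $\sigma f$ over these classes is thus at least $q+1-6\sqrt q$, which is positive for $q\geq34$. One of the three classes is then visible. So are the others, because $\Aut(G)$ permutes them transitively and preserves $\fc$.

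The only remaining case is that of an element $\sigma$ of order $9$, with $q<34$ and $q\equiv2$ or $5\pmod9$. As $q$ is prime to $42$, this means $q\in\{5,11,23,29\}$, which is excluded in the statement. Theorem \ref{criterion} completes the proof.\qed

\subsection{Proof of Theorem \ref{small}(ii)}
Let $G=\PSL_2(\F_p)$ with $p\in\{11,13,17\}$. Let $k_p$ be generated by the $|G|$-th roots of unity and the fields of definition of the cusps, and let $k\supseteq k_p$. Then $k$ has no real place, and $H_k\simeq\PP^1_k$ by Proposition \ref{markoff}. At a finite place not dividing $|G|$, we have $q\equiv1\pmod{|G|}$, so the $q$-pairs $(\tau,\sigma)$ are the commuting pairs. By Table \ref{types}, there are cusps at which $g_1g_2$ has order $(p-1)/2$, and cusps at which it has order $(p+1)/2$.

If $\tau$ has order greater than $2$, its centraliser is cyclic of order $p$ or $(p\pm1)/2$. It is therefore the stabiliser of a point above the fourth marked point or of a node, and Lemma \ref{visible}(ii) applies. If $\tau$ has order $2$, its centraliser is dihedral of order $2e$, where $e$ is the even one of $(p\pm1)/2$. After conjugation it equals $\langle g_1,g_2\rangle$ at one of these cusps, with $\tau=(g_1g_2)^{e/2}$. The corresponding component is a cover of type $(2,2,e)$, of genus zero, and case (a) of Lemma \ref{visible}(iii) applies. Finally, every $\sigma$ commutes with some nontrivial element, so $(1,\sigma)$ is visible by Lemma \ref{visible}(i). All $q$-pairs are thus visible, and we conclude by Theorem \ref{criterion}.\qed

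\end{document}
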